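\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\delta}
\newcommand{\len}{\ell}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\Offer}{\textnormal{\textsc{Offer}}}
\newcommand{\Propagate}{\textnormal{\textsc{Propagate}}}

\begin{document}

\title{Two-Sided Propagation for Near-Optimal Incremental\\ All-Pairs Shortest Paths in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a \emph{deterministic} algorithm that maintains a $(1+\eps)$-approximate distance matrix of a directed graph with weights in $[1,W]$, subject to edge insertions and weight decreases, in $\Ot(mn\log W/\eps)$ total time plus constant time per update. This improves the $\Ot(mn^{4/3}\log W/\eps)$ bound of Karczmarz and \L\k{a}cki [ESA'19], as well as the best current bound, $m^{1+o(1)}n\log W/\eps$, which relies on dynamic interior point methods [Liu 2025; Cui, Li, Miao and Wang 2026]. A bound with only polylogarithmic overhead was previously known for general densities only with randomization and an oblivious adversary [Bernstein STOC'13].

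The algorithm uses no hubs and no data structure more advanced than a Fibonacci heap. It runs a pruned Dijkstra search on \emph{pairs} of vertices that extends paths at both ends. We show that pruning with tolerance $1+\xi$ loses a factor of only $(1+\xi)^2$ on a whole batch of updates, however many of the updated edges a shortest path uses.
\end{abstract}

\section{Introduction}\label{sec:intro}

Lazy relaxation is a basic way of saving time in incremental shortest path algorithms. A distance estimate is revised, and the revision is passed along the adjacent edges, only when the estimate drops by a factor of $1+\xi$. In a graph with $n$ vertices, $m$ edges and weights in $[1,W]$, each estimate is then revised $O(\log(nW)/\xi)$ times, and serving all sources takes $\Ot(mn\log W/\xi)$ time.\footnote{The $\Ot(\cdot)$ notation hides factors polylogarithmic in $n$. In such bounds we assume $m\geq n$ and $W\geq 2$, and we omit the time needed to read the updates.} The drawback is that every edge may hide an error of $1+\xi$, and these errors multiply. To approximate paths with $h$ edges within a factor of $1+\eps$, one has to take $\xi\approx\eps/h$.

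The usual remedy for all-pairs shortest paths (APSP) is to reduce $h$ with shortcuts to \emph{hubs}, that is, to a small set of vertices hitting long shortest paths~\cite{UY91}. With randomly sampled hubs, Bernstein~\cite{Ber16} obtained $\Ot(mn\log W/\eps)$ total update time. His algorithm requires the updates to be independent of its random choices. Karczmarz and \L\k{a}cki~\cite{KL19} maintained hubs deterministically under insertions, and obtained $\Ot(mn^{4/3}\log W/\eps)$ total time. More recently, dynamic interior point methods led to deterministic almost-linear \emph{single-source} algorithms~\cite{Liu25,CLMW26}. Run from every source, they solve incremental APSP in $m^{1+o(1)}n\log W/\eps$ time. The $m^{o(1)}$ factor is superpolylogarithmic and comes from the dynamic minimum-ratio cycle data structure of~\cite{CKLMP24}.

In this paper we show that for incremental APSP, lazy relaxation with $\xi=\Theta(\eps/\log n)$ is already enough, if it is applied to both ends of a path and on a suitable schedule.

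\subsection{Our Contribution}

Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm that explicitly maintains $(1+\eps)$-approximate distances between all pairs of vertices of a weighted digraph, subject to $\Delta$ edge insertions and weight decreases, in
\[
  O\big(n(m+n\log n)\log^2 n\,\log(nW)/\eps+\Delta\big)
\]
total time. The bound holds for every density, every $\eps\in(0,1]$ and arbitrary real weights in $[1,W]$. The algorithm uses $O(n^2)$ space and reports a corresponding path in constant time per edge.

This derandomizes the incremental half of Bernstein's result, and also saves logarithmic factors. For unweighted graphs, for instance, his algorithm takes $O(mn\log^5 n/\eps)$ time (see~\cite[Appendix~B.2]{KL19}), and ours takes $O(n(m+n\log n)\log^3 n/\eps)$ time.

\paragraph{Handling a batch of updates.}
Call the graph before a batch of updates \emph{old}, and call the updated edges \emph{new}. Starting from the new edges, we grow paths in order of length, by appending or prepending single edges. A $u\to v$ path is abandoned if it fails to beat the old estimate for $(u,v)$ by a factor of $1+\xi$. Then the old graph has a $u\to v$ path that is almost as short.

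Let $P$ be a shortest $u\to v$ path after the batch. It may contain many new edges, each with a gain too small to be noticed by $u$. We therefore follow the search from the first new edge of $P$, rather than from $u$. If the search is abandoned somewhere along $P$, we replace the piece traversed so far with an old path, and start again at the next new edge. The replaced pieces are disjoint, so together they cost a single factor of $1+\xi$. In the end either all of $P$ is replaced, or we have an old $u\to x$ path followed by an $x\to v$ path that the search has found. In the latter case we follow the search \emph{backwards} from $x$. The key is to follow it along the old replacement path, and not along $P$. If it reaches $u$, the pair $(u,v)$ gets a good estimate. If it is abandoned at a vertex $z$, then both $u\to z$ and $z\to v$ have good old paths, so the distance from $u$ to $v$ has hardly changed. The total loss is $(1+\xi)^2$.

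\paragraph{Scheduling the batches.}
Treating each update as a separate batch would lose this factor once per update. We form the batches as in a binary counter, so that the current graph is always $O(\log n)$ batches away from the empty one. A pair whose estimate changed during a batch no longer carries information about the old graph, so the search is never abandoned at such a pair. This increases the work by a factor of $O(\log n)$.

\paragraph{Tightness and limitations.}
For sparse graphs, our bound is within a polylogarithmic factor of the number of changes that any explicit distance matrix must undergo. For denser graphs, a combinatorial algorithm polynomially faster than $mn/\eps$ would give a polynomially faster combinatorial algorithm for $4$-clique detection.

Our result does not cover edge deletions. The analysis treats a path of the old graph as a path of the current graph, and this is false once edges are deleted. We leave open whether decremental APSP admits a deterministic $\Ot(mn\log W/\eps)$ algorithm. The method also needs estimates for all pairs, so it gives no new single-source bound.

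\subsection{Related Work}

The following total update times were known for incremental APSP in digraphs.
\begin{itemize}
  \item Ausiello et al.~\cite{AIMN91} maintain exact distances in unweighted graphs deterministically in $\Ot(n^3)$ time.
  \item Bernstein's $\Ot(mn\log W/\eps)$ algorithm~\cite{Ber16} is Monte Carlo. It was made Las Vegas in~\cite{KL19}. Both versions assume an oblivious adversary, and both also work in the decremental setting.
  \item Karczmarz and \L\k{a}cki gave deterministic algorithms running in $\Ot(mn^{4/3}\log W/\eps)$ time~\cite{KL19} and in $O(n^3\log n\log(nW)/\eps)$ time~\cite{KL20}. For $m=\Theta(n^2)$, the latter is faster than ours by a logarithmic factor.
  \item For constant $\eps$ and polynomially bounded weights, G\'orkiewicz and Karczmarz~\cite{GK25} obtained $\Ot(m^{3/2}n^{3/4})$ time deterministically, and $\Ot(m^{4/3}n^{5/6})$ time with randomization against an adaptive adversary.
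  \item Liu's single-source algorithm~\cite{Liu25} gives deterministic $m^{1+o(1)}n\log W$ time for $\eps\geq\exp(-\log^{0.99}m)$. Cui, Li, Miao and Wang~\cite{CLMW26} improved this to $m^{1+o(1)}n\log W/\eps$ for all $\eps$, and proved the same bound for edge deletions.
\end{itemize}

Several ingredients of our algorithm come from earlier work. Dijkstra-like propagation that ignores small improvements was used for incremental single-source shortest paths by Chechik and Zhang~\cite{CZ21}. Kyng, Meierhans and Probst Gutenberg~\cite{KMP22} combined it with a binary-counter schedule that forces propagation through recently touched vertices; see also~\cite{GK25}. A binary counter also limits the error in the algebraic all-pairs algorithm of Karczmarz, Mukherjee and Sankowski~\cite{KMS22}. Extending paths at both ends from one global priority queue is part of the exact algorithm of Demetrescu and Italiano~\cite{DI04}. Our contribution is to combine pruning with two-sided extension, and to prove that the resulting error does not depend on the number of new edges on a path (Lemmas~\ref{lem:forward}--\ref{lem:batch}).

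\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} sets up the notation and bounds the number of updates that matter. Section~\ref{sec:batch} describes and analyzes the search for a single batch. Section~\ref{sec:main} gives the schedule and proves the main theorem. Section~\ref{sec:tight} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

We consider digraphs on a fixed set $V$ of $n\geq 2$ vertices, without loops or parallel edges. An edge from $u$ to $v$ is written $uv$, and its weight $w_G(uv)$ is a real number in $[1,W]$. A \emph{path} may repeat vertices, and it may be empty, in which case its endpoints coincide. We write $|P|$ for the number of edges of a path $P$, $\len(P)$ for its total weight, and $P_1P_2$ for a concatenation. The distance from $u$ to $v$ in $G$ is $\dist_G(u,v)$; it is $\infty$ if there is no $u\to v$ path.

An \emph{incremental} graph starts with no edges and undergoes \emph{updates}, each of which inserts an edge or decreases the weight of an edge. The edges of a nonempty initial graph are treated as insertions. We denote by $m$ the final number of edges and by $\Delta$ the number of updates. The algorithm need not know $m$, $\Delta$ or $W$. Arithmetic operations and comparisons on weights take constant time.

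We use Fibonacci heaps~\cite{FT87}. On at most $n^2$ elements, they support insertions and key decreases in $O(1)$ amortized time, and extraction of the minimum in $O(\log n)$ amortized time.

The next lemma is a standard way to discard insignificant weight decreases (cf.~\cite[Section~2]{KL19}).

\begin{lemma}\label{lem:filter}
Let $G$ be an incremental graph and let $\xi\in(0,1)$. In $O(n^2+\Delta)$ total time one can maintain an incremental graph $G'$ with the same edges as $G$, such that $w_G(e)\leq w_{G'}(e)\leq(1+\xi)w_G(e)$ for every edge $e$, and $G'$ undergoes at most $m(1+\log_{1+\xi}W)$ updates.
\end{lemma}
\begin{proof}
Store the weights of $G'$ in an $n\times n$ array, and pass every insertion to $G'$. After a weight decrease of $e$, set $w_{G'}(e):=w_G(e)$ if $(1+\xi)w_G(e)<w_{G'}(e)$, and do nothing otherwise. This maintains the inequalities. Each decrease in $G'$ divides a weight from $[1,W]$ by more than $1+\xi$, so an edge undergoes at most $\log_{1+\xi}W$ of them.
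\end{proof}

In Sections~\ref{sec:batch} and~\ref{sec:main} we fix $\xi$ and work with $G'$. Let $T\leq m(1+\log_{1+\xi}W)$ be the number of its updates. For $0\leq t\leq T$, let $G_t$ be the graph $G'$ after $t$ updates, and let $w_t$ and $\dist_t$ be its weights and distances. For $s<t$, let $F_{s,t}$ be the set of edges affected by the updates $s+1,\ldots,t$. We use two immediate facts. Every edge of $G_s$ is an edge of $G_t$ of no larger weight, so $\dist_t\leq\dist_s$. Every edge of $G_t$ outside $F_{s,t}$ is an edge of $G_s$ of the same weight.

\section{Two-Sided Propagation for a Batch of Updates}\label{sec:batch}

\subsection{The Data Structure Components}

\paragraph{Estimates and timestamps.}
For each pair $(u,v)\in V\times V$ we store an estimate $D(u,v)$ and an integer $\last(u,v)$. Initially $D(u,u)=0$, $D(u,v)=\infty$ for $u\neq v$, and all timestamps are $0$. Thus $D=\dist_0$. Estimates never increase.

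\paragraph{Rounds.}
After the $t$-th update we perform \emph{round} $t$. It consists of one call $\Propagate(s,t)$ of Algorithm~\ref{alg:propagate}, for some $0\leq s<t$. The choice of $s$ is made in Section~\ref{sec:main}; everything in this section holds for any choice.

\begin{algorithm}[ht]
\caption{Round $t$. The procedure $\Offer$ has access to $s$, $t$ and $Q$.}\label{alg:propagate}
\begin{algorithmic}[1]
\Procedure{Propagate}{$s,t$}
  \State $Q:=$ an empty priority queue of vertex pairs
  \For{$xy\in F_{s,t}$}
    \State $\Offer(x,y,w_t(xy))$\label{line:seed}
  \EndFor
  \While{$Q$ is not empty}
    \State extract from $Q$ a pair $(u,v)$ with minimum key, and let $a$ be that key
    \State $\last(u,v):=t$ and $D(u,v):=\min(D(u,v),a)$\label{line:set}
    \For{each edge $vv'$ of $G_t$ leaving $v$}
      \State $\Offer(u,v',a+w_t(vv'))$\label{line:right}
    \EndFor
    \For{each edge $u'u$ of $G_t$ entering $u$}
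      \State $\Offer(u',v,w_t(u'u)+a)$\label{line:left}
    \EndFor
  \EndWhile
\EndProcedure
\Statex
\Procedure{Offer}{$u,v,a$}
  \If{$u=v$ \textbf{or} $\last(u,v)=t$}\label{line:done}
    \State \Return
  \EndIf
  \If{$\last(u,v)>s$ \textbf{or} $(1+\xi)a<D(u,v)$}\label{line:test}
    \If{$(u,v)\notin Q$}
      \State insert $(u,v)$ into $Q$ with key $a$
    \Else
      \State set the key of $(u,v)$ to the minimum of its current key and $a$
    \EndIf
  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

By line~\ref{line:done}, a pair is extracted at most once per round, so the round terminates. Let $\kappa_t(u,v)$ be the key with which $(u,v)$ is extracted in round $t$, or $\infty$ if it is not extracted. By line~\ref{line:set}, we have $D(u,v)\leq\kappa_t(u,v)$ when the round ends.

\begin{lemma}\label{lem:sound}
At all times, $D(u,v)\geq\dist_{\last(u,v)}(u,v)$ for all $u,v\in V$.
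\end{lemma}
\begin{proof}
This holds initially. By induction on the calls, whenever $\Offer(u,v,a)$ is called in round $t$, the value $a$ is the length of a $u\to v$ path in $G_t$. Hence in line~\ref{line:set} we have $a\geq\dist_t(u,v)$. The previous estimate is at least $\dist_{t'}(u,v)\geq\dist_t(u,v)$, where $t'<t$ is the previous timestamp. So line~\ref{line:set} preserves the inequality, and no other line changes $D$ or $\last$.
\end{proof}

\subsection{The Error of a Single Round}

Fix a round $t$ and its parameter $s$. All path lengths in this subsection are measured in $G_t$. The first lemma says that every offer is either honored, or nearly matched by the \emph{true} distance in $G_s$.

\begin{lemma}\label{lem:offer}
Suppose that $\Offer(u,v,a')$ is called in round $t$, and let $a\geq a'$. Then
\[
  \kappa_t(u,v)\leq a\qquad\text{or}\qquad\dist_s(u,v)\leq(1+\xi)a.
\]
\end{lemma}
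\begin{proof}
If $u=v$, then $\dist_s(u,v)=0$.

Suppose that $\last(u,v)=t$ at the time of the call, that is, $(u,v)$ has already been extracted in this round. The values offered in lines~\ref{line:right} and~\ref{line:left} exceed the key that has just been extracted. Consequently, the extracted keys form a non-decreasing sequence, and $\kappa_t(u,v)\leq a'$.

In the remaining case the test in line~\ref{line:test} is performed. If it succeeds, then $(u,v)$ is in $Q$ with key at most $a'$ after the call, and so $\kappa_t(u,v)\leq a'$. If it fails, then $\last(u,v)\leq s$ and $D(u,v)\leq(1+\xi)a'$. By Lemma~\ref{lem:sound},
\[
  \dist_s(u,v)\leq\dist_{\last(u,v)}(u,v)\leq D(u,v)\leq(1+\xi)a'.\qedhere
\]
\end{proof}

We first use the extensions at the end of a path. They show that any path splits into a prefix that is nearly matched in $G_s$ and a suffix that is matched by the search.

\begin{lemma}\label{lem:forward}
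Every $u\to v$ path $P$ in $G_t$ can be written as $P_1P_2$, where $P_1$ is a $u\to x$ path and $P_2$ is an $x\to v$ path, so that
\begin{enumerate}
  \item $\dist_s(u,x)\leq(1+\xi)\len(P_1)$, and
  \item $P_2$ is empty or $\kappa_t(x,v)\leq\len(P_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|P|$. If $P$ is empty, take $P_1$ and $P_2$ empty. Otherwise, let $P=P'e$, where $e=v'v$. Let $P'=P_1'P_2'$ be the decomposition given by the inductive hypothesis, and let $x$ be its splitting vertex. We claim that
\begin{equation}\label{eq:step}
  \kappa_t(x,v)\leq\len(P_2'e)\qquad\text{or}\qquad\dist_s(x,v)\leq(1+\xi)\len(P_2'e).
\end{equation}
There are three cases.
\begin{itemize}
  \item $P_2'$ is empty and $e\notin F_{s,t}$. Then $e=xv$ has the same weight in $G_s$, and $\dist_s(x,v)\leq w_t(e)$.
  \item $P_2'$ is empty and $e\in F_{s,t}$. Then line~\ref{line:seed} calls $\Offer(x,v,w_t(e))$, and Lemma~\ref{lem:offer} gives~\eqref{eq:step}.
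  \item $P_2'$ is not empty. Then $\kappa_t(x,v')\leq\len(P_2')$, so the pair $(x,v')$ is extracted. At that point line~\ref{line:right} calls $\Offer(x,v,a')$ with $a'=\kappa_t(x,v')+w_t(e)\leq\len(P_2'e)$, and Lemma~\ref{lem:offer} gives~\eqref{eq:step}.
\end{itemize}
If the first inequality in~\eqref{eq:step} holds, take $P_1=P_1'$ and $P_2=P_2'e$. If the second one holds, then
\[
  \dist_s(u,v)\leq\dist_s(u,x)+\dist_s(x,v)\leq(1+\xi)\len(P_1')+(1+\xi)\len(P_2'e)=(1+\xi)\len(P),
\]
and we take $P_1=P$ and $P_2$ empty.
\end{proof}

Next we use the extensions at the beginning of a path, and only along edges of $G_s$.

\begin{lemma}\label{lem:backward}
Let $u,x,v\in V$ be such that $L=\dist_s(u,x)+\kappa_t(x,v)$ is finite. Then
\[
  \kappa_t(u,v)\leq L\qquad\text{or}\qquad\dist_s(u,v)\leq(1+\xi)L.
\]
\end{lemma}
\begin{proof}
Fix $x$ and $v$. We use induction on the minimum number of edges of a shortest $u\to x$ path in $G_s$. If $u=x$, then $\kappa_t(u,v)=L$. Otherwise, let $uz$ be the first edge of such a path, and put $L'=\dist_s(z,x)+\kappa_t(x,v)$. Then $L=w_s(uz)+L'$, and the inductive hypothesis applies to $z$.

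If $\dist_s(z,v)\leq(1+\xi)L'$, then $\dist_s(u,v)\leq w_s(uz)+(1+\xi)L'\leq(1+\xi)L$.

Otherwise $\kappa_t(z,v)\leq L'$, so the pair $(z,v)$ is extracted. The edge $uz$ belongs to $G_t$, and $w_t(uz)\leq w_s(uz)$. Hence line~\ref{line:left} calls $\Offer(u,v,a')$ with $a'=w_t(uz)+\kappa_t(z,v)\leq L$. The claim follows by Lemma~\ref{lem:offer}.
\end{proof}

\begin{lemma}\label{lem:batch}
For all $u,v\in V$, we have $\min\big(\kappa_t(u,v),\dist_s(u,v)\big)\leq(1+\xi)^2\,\dist_t(u,v)$.
\end{lemma}
\begin{proof}
We may assume that $\dist_t(u,v)$ is finite. Apply Lemma~\ref{lem:forward} to a shortest $u\to v$ path in $G_t$, obtaining $P_1$, $P_2$ and $x$. If $P_2$ is empty, then $\dist_s(u,v)\leq(1+\xi)\dist_t(u,v)$. Otherwise,
\[
  L=\dist_s(u,x)+\kappa_t(x,v)\leq(1+\xi)\len(P_1)+\len(P_2)\leq(1+\xi)\dist_t(u,v),
\]
and by Lemma~\ref{lem:backward} the minimum is at most $(1+\xi)L$.
\end{proof}

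\section{Deterministic Incremental Algorithm}\label{sec:main}

\paragraph{The schedule.}
Let $\eps\in(0,1]$, and set
\[
  k=\lceil\log_2(n^2)\rceil,\qquad \xi=\frac{\eps}{4k+6}.
\]
Note that
\begin{equation}\label{eq:xi}
  (1+\xi)^{2k+3}\leq e^{\eps/2}\leq 1+\eps.
\end{equation}
The \emph{rank} $r(t)$ of an integer $t\geq 1$ is the largest $i\leq k$ such that $2^i$ divides $t$. Round $t$ is \emph{global} if $r(t)=k$. In round $t$ we call $\Propagate(b(t),t)$, where
\[
  b(t)=\begin{cases}0&\text{if round $t$ is global,}\\ t-2^{r(t)}&\text{otherwise.}\end{cases}
\]
If $b(t)>0$, then $r(t)<k$ and $2^{r(t)+1}$ divides $b(t)$, so $r(b(t))>r(t)$. The only purpose of global rounds is to keep the number of ranks $O(\log n)$ when $T$ is large. This completes the description of the algorithm.

\paragraph{Accuracy.}
Let $D_t$ denote the matrix $D$ after round $t$, and let $D_0=\dist_0$.

\begin{lemma}\label{lem:accuracy}
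For all $t\geq 0$ and $u,v\in V$, we have $\dist_t(u,v)\leq D_t(u,v)\leq(1+\xi)^{2k+2}\,\dist_t(u,v)$.
\end{lemma}
\begin{proof}
The lower bound follows from Lemma~\ref{lem:sound}, and the case $t=0$ is trivial. We prove by induction on $t\geq 1$ that, entrywise,
\[
  D_t\leq(1+\xi)^{2(k+1-r(t))}\,\dist_t .
\]
Let $s=b(t)$ and $c=(1+\xi)^{2(k-r(t))}\geq 1$. Then $D_s\leq c\,\dist_s$. Indeed, for $s=0$ we have $D_s=\dist_s$, and for $s>0$ this follows from the inductive hypothesis and $r(s)\geq r(t)+1$. Since $D_t\leq D_s$ and $D_t\leq\kappa_t$, Lemma~\ref{lem:batch} gives
\[
  D_t\leq\min(\kappa_t,c\,\dist_s)\leq c\cdot\min(\kappa_t,\dist_s)\leq c\,(1+\xi)^2\,\dist_t.\qedhere
\]
\end{proof}

\paragraph{Running time.}
The cost is governed by the number of extractions, which we bound for each pair separately.

\begin{lemma}\label{lem:count}
Each pair $(u,v)$ is extracted $O(k\log(nW)/\xi)$ times in total.
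\end{lemma}
\begin{proof}
We may assume that $u\neq v$. Let $t_1<t_2<\ldots$ be the rounds in which $(u,v)$ is extracted. Call $t_j$ \emph{major} if $(1+\xi)\kappa_{t_j}(u,v)<D_{t_j-1}(u,v)$. In particular, $t_1$ is major.

Since $D_{t_1}(u,v)$ is finite, so is $\dist_{t_1}(u,v)$. Thus $\dist_{t_1}(u,v)\leq nW$, and $D_{t_1}(u,v)\leq 2nW$ by Lemma~\ref{lem:accuracy} and~\eqref{eq:xi}. Each later major round divides the estimate by more than $1+\xi$, and the estimate stays at least $1$. So there are at most $1+\log_{1+\xi}(2nW)$ major rounds. As $m\leq 2^k$, the number of global rounds is at most $T/2^k\leq 1+\log_{1+\xi}W$.

Suppose that $t_j$ is neither major nor global; then $j\geq 2$. Consider the offer that gave $(u,v)$ its final key in round $t_j$. When it was made, we had $D(u,v)=D_{t_j-1}(u,v)$ and $\last(u,v)=t_{j-1}$. As $t_j$ is not major, this offer passed the test in line~\ref{line:test} because of the timestamp. Hence
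\[
  t_j-2^{r(t_j)}<t_{j-1}<t_j .
\]
So $t_{j-1}$ lies strictly between two consecutive multiples of $2^{r(t_j)}$, which implies $r(t_{j-1})<r(t_j)$. Ranks lie in $\{0,\ldots,k\}$. Therefore at most $k$ consecutive terms of the sequence $t_1,t_2,\ldots$ can be neither major nor global.

It follows that the sequence has at most $(k+1)\cdot 2(1+\log_{1+\xi}(2nW))=O(k\log(nW)/\xi)$ terms.
\end{proof}

\begin{lemma}\label{lem:time}
All rounds together take $O(n(m+n\log n)\,k\log(nW)/\xi)$ time and $O(n^2)$ space.
\end{lemma}
\begin{proof}
We implement $Q$ as a Fibonacci heap, with an $n\times n$ array of pointers to its elements. A call to $\Offer$ then takes $O(1)$ amortized time. The queue is empty at the end of each round, so no array has to be reset between rounds.

An extraction of $(u,v)$, together with the offers it makes, takes $O(\log n+\mathrm{indeg}(u)+\mathrm{outdeg}(v))$ amortized time, where the degrees are taken in the final graph. The sum of this expression over all pairs is $O(n^2\log n+mn)$. By Lemma~\ref{lem:count}, all extractions fit within the claimed bound.

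It remains to account for line~\ref{line:seed}. In a global round, $F_{0,t}$ is the set of all edges, and it has at most $m\leq 2^k$ elements. In any other round we read $F_{b(t),t}$ from a cyclic buffer holding the last $2^k=O(n^2)$ updates; offering an edge twice is harmless. In both cases we spend $O(2^{r(t)})$ time. At most $T/2^i$ rounds have rank $i$, so the total is $O((k+1)T)=O(mk\log(nW)/\xi)$.

The arrays, the heap, the buffer and the graph all take $O(n^2)$ space.
\end{proof}

\paragraph{Reporting paths.}
Every offer for $(u,v)$ arises either by appending an edge $v'v$ to the pair $(u,v')$, or by prepending an edge $uu'$ to the pair $(u',v)$. Here we view line~\ref{line:seed} as appending $xy$ to $(x,x)$. With each element of $Q$ we keep the edge and the side of the offer that set its key. Whenever line~\ref{line:set} strictly decreases $D(u,v)$, we copy this information to an array entry $\link(u,v)$. This does not affect the bounds of Lemma~\ref{lem:time}.

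\begin{lemma}\label{lem:paths}
If $D_t(u,v)<\infty$, then after round $t$ a $u\to v$ path $P$ in $G_t$ with $\len(P)\leq D_t(u,v)$ can be reported in $O(|P|+1)$ time.
\end{lemma}
\begin{proof}
Every pair $(u,v)$ with $u\neq v$ and a finite estimate has a link. We claim that, with respect to the current weights $w$,
\[
  D(u,v)\geq D(u,v')+w(v'v)\qquad\text{or}\qquad D(u,v)\geq w(uu')+D(u',v),
\]
according to whether the link appends $v'v$ or prepends $uu'$. This holds when the link is set, because the estimate of an extracted pair is at most its key, and $D(x,x)=0$. Afterwards the right-hand side can only decrease, and the left-hand side does not change until the link is replaced.

Follow the links from $(u,v)$. The estimate drops by at least $1$ in each step, so we eventually reach a pair $(z,z)$. The prepended edges form a $u\to z$ path, and the appended edges, in reverse order, form a $z\to v$ path. Summing the inequalities shows that their total length is at most $D(u,v)$.
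\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an incremental digraph with weights in $[1,W]$, and let $\eps\in(0,1]$. There is a deterministic algorithm that explicitly maintains a matrix $D$ such that, after every update,
\[
  \dist_G(u,v)\leq D(u,v)\leq(1+\eps)\,\dist_G(u,v)\qquad\text{for all }u,v\in V.
\]
Its total update time is
\[
  O\big(n(m+n\log n)\log^2 n\,\log(nW)/\eps+\Delta\big),
\]
and it uses $O(n^2)$ space. If $D(u,v)$ is finite, the algorithm can report a $u\to v$ path $P$ in $G$ of length at most $D(u,v)$ in $O(|P|+1)$ time.
\end{theorem}
\begin{proof}
Run the above algorithm on the graph $G'$ of Lemma~\ref{lem:filter}. We have $\dist_G\leq\dist_{G'}\leq(1+\xi)\dist_G$. By Lemma~\ref{lem:accuracy} and~\eqref{eq:xi},
\[
  \dist_G\leq D\leq(1+\xi)^{2k+3}\,\dist_G\leq(1+\eps)\,\dist_G .
\]
The time and space bounds follow from Lemmas~\ref{lem:filter} and~\ref{lem:time}, since $k=O(\log n)$ and $1/\xi=O(\log n/\eps)$. Paths are reported using Lemma~\ref{lem:paths}; a path of $G'$ is also a path of $G$, of no larger length.
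\end{proof}

\section{Tightness of the Bound}\label{sec:tight}

We first record a simple counting argument. It shows that for $m=O(n)$, Theorem~\ref{thm:main} is optimal up to a factor of $O(\log^4 n)$ among algorithms that maintain the matrix explicitly.

\begin{lemma}\label{lem:explicit}
Let $n\geq 4$, $W\geq 7$ and $\eps\in(0,1]$. There is an incremental digraph with $n-1$ edges and $O(n+\log W/\eps)$ updates for which any $(1+\eps)$-approximate distance matrix undergoes $\Omega(n^2\log W/\eps)$ entry changes.
\end{lemma}
\begin{proof}
Take an edge $xy$ and split the other vertices evenly into sets $A$ and $C$. Add unit-weight edges from $A$ to $x$ and from $y$ to $C$. For $j=0,\ldots,J$, where $J=\lfloor\log_{1+2\eps}((W+2)/3)\rfloor=\Omega(\log W/\eps)$, set the weight of $xy$ to $(W+2)/(1+2\eps)^j-2\in[1,W]$. Each decrease divides all distances from $A$ to $C$ by $1+2\eps>1+\eps$. So it forces all $\Omega(n^2)$ corresponding entries to change.
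\end{proof}

For denser graphs we give a reduction from $4$-clique detection. Like the reductions for exact distances of Roditty and Zwick~\cite{RZ11} and Saha et al.~\cite{SVXY25}, it encodes the number of the current phase in the distances. The \emph{combinatorial $4$-clique hypothesis} asserts that no combinatorial algorithm detects a $4$-clique in an $n$-vertex graph in $O(n^{4-\gamma})$ time for a constant $\gamma>0$. Under this hypothesis, the next theorem rules out combinatorial algorithms with fast queries that are polynomially faster than $mn/\eps$, for $m=\Theta(n^{1+\alpha})$ and $1/\eps=\Theta(n^\beta)$.

\begin{theorem}\label{thm:clique}
Fix constants $0<\gamma\leq\alpha\leq 1$ and $0\leq\beta\leq 1$. Let $q=\lceil n^\beta\rceil$ and $\eps=1/(q+3)$. Suppose that an algorithm $\mathcal{A}$ solves incremental $(1+\eps)$-approximate APSP on digraphs with $O(n)$ vertices, $O(n^{1+\alpha})$ updates and integer weights in $[1,q]$, with total update time $O(n^{2+\alpha+\beta-\gamma})$ and query time $O(n^{\alpha-\gamma})$. Then a $4$-clique in an $n$-vertex graph can be detected in $O(n^{4-\gamma})$ time, by an algorithm that is combinatorial if $\mathcal{A}$ is.
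\end{theorem}
\begin{proof}
Let $H$ be a simple undirected graph on $n$ vertices. Partition $V(H)$ into $O(n^{1-\alpha})$ groups of size at most $\lceil n^\alpha\rceil$, and separately into $O(n^{1-\beta})$ groups of size at most $q$. For each group $Y$ of the first partition and each group $X=\{x_1,x_2,\ldots\}$ of the second, we look for a clique $\{a,y,c,x\}$ with $y\in Y$ and $x\in X$.

Create vertices $v^-,v^+$ for each $v\in V(H)$, and $y',y''$ for each $y\in Y$. For each edge $\{v,y\}$ of $H$ with $y\in Y$, insert unit-weight edges $v^-y'$ and $y''v^+$. Then perform phases $i=1,\ldots,|X|$. In phase $i$, for each $y\in Y$ adjacent to $x_i$, set the weight of $y'y''$ to $q+1-i$, inserting this edge if necessary. These are $O(n^{1+\alpha})$ incremental updates in total.

After phase $i$, the distance from $a^-$ to $c^+$ equals $q+3-i$ if some $y\in Y$ is adjacent to all of $a$, $c$ and $x_i$. Otherwise it is at least $q+4-i$. As $(1+\eps)(q+3-i)<q+4-i$, one query distinguishes the two cases. We make this query for all $a,c$ that form a triangle with $x_i$. The first case occurs for one of them if and only if $H$ has a $4$-clique consisting of $x_i$, a vertex of $Y$ and two further vertices.

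For one pair of groups we make at most $qn^2$ queries, so we spend $O(n^{2+\alpha+\beta-\gamma})$ time. There are $O(n^{2-\alpha-\beta})$ pairs of groups, which gives $O(n^{4-\gamma})$ time in total.
\end{proof}

\end{document}
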